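# A short proof of the Kang–Michailov–Zhou theorems on Noether's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Michailov and Zhou proved two theorems on Noether's problem for groups with a cyclic subgroup of index 4. Their proofs use Ninomiya's classification of such 2-groups and the case-by-case study of three-dimensional monomial actions. We prove both theorems in full without either ingredient, and without quoting any earlier case of Noether's problem.

## 1. Introduction

Let a finite group $G$ act on $k(x_g:g\in G)$ by $h\cdot x_g=x_{hg}$, and let $k(G)$ be the fixed field. Noether's problem asks whether $k(G)$ is rational, that is, purely transcendental, over $k$. We write $\zeta_n\in k$ to mean that $k$ contains a root of unity of exact order $n$.

The two main theorems of [KMZ] are the following.

**Theorem A.** *Let $G$ have order $2^n$, $n\ge4$, and exponent $2^e$, $e\ge n-2$. If $\operatorname{char}k=2$ or $\zeta_{2^{e-1}}\in k$, then $k(G)$ is rational over $k$.*

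**Theorem B.** *Let $G$ have order $4n$ and contain an element of order $n$. Suppose $\operatorname{char}k\ne2$ and $\zeta_n\in k$. Then $k(G)$ is rational over $k$, except possibly when $n=2m$ with $m$ odd, $G\cong C_m\rtimes C_8$, and the centre of $G$ has even order. In that case $k(G)$ is rational if and only if one of $-1,2,-2$ is a square in $k$.*

### Previous proofs

The only proofs of the full statements that I know are those of [KMZ].

Their proof of Theorem A runs through Ninomiya's 26 families of groups [Ni] in 14 cases. It also quotes the solutions for abelian groups [Le], for groups of order 16 [CHK, K1], for groups with a cyclic subgroup of index 2 [HuK], and for six of the families [K2]. In addition it uses theorems on monomial actions [Ha, HKY].

Their proof of Theorem B rests on [HKY] and [Ya]. These papers analyse monomial actions for the 73 conjugacy classes of finite subgroups of $GL_3(\mathbb Z)$.

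### What is new

The contribution of this paper is a simpler proof, which has three parts.

1. One computation (Proposition 3), valid over every field of characteristic not 2, treats a whole class of four-dimensional representations. It needs no presentation of the group.
2. An elementary lemma (Lemma 4) replaces Ninomiya's classification. It reduces Theorem A to Proposition 3 and to actions on products of projective lines, where it suffices to find fixed points.
3. Theorem B is deduced from Theorem A by passing to a Sylow 2-subgroup. Only cyclic 2-groups and central extensions of $A_4$ need separate, short arguments.

The rationality proofs use only textbook algebra, chiefly Lüroth's theorem, Hilbert's Theorem 90 and basic representation theory. The non-rationality proof also uses the standard fact on unramified Brauer classes stated in §6. Borrowed devices are credited where they occur.

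## 2. Standard tools

For a $kG$-module $V$, let $k(V)$ be the fraction field of its symmetric algebra. Let $k(\mathbb PV)$ be the subfield generated by ratios of elements of $V$. Rational extensions are considered up to $k$-isomorphism.

Part (a) below is the no-name lemma, and (b) is due to Miyata [Mi].

**Lemma 1.** *Let a finite group $G$ act by $k$-automorphisms on a rational function field $L(T_1,\dots,T_r)$, preserving $L\supseteq k$. The fixed field is rational over $L^G$ in each of the following cases.*

*(a) $G$ is faithful on $L$ and preserves $\sum LT_j$.*

*(b) There is one variable $T$, and $gT\in LT+L$ for all $g$.*

*(c) There is one variable $T$, we have $gT=\varphi_g(T)$ with $\varphi_g\in PGL_2(k)$, and some $a\in L\cup\{\infty\}$ satisfies $ga=\varphi_g(a)$ for all $g$.*

*Proof.* (a) By Hilbert 90, $\sum LT_j$ has an invariant $L$-basis.

(b) Multiplying a denominator by its conjugates shows that $L(T)^G$ is the fraction field of $L[T]^G$. Choose $f\in L[T]^G$ of least positive degree. Division with remainder by $f$ commutes with $G$, so $L[T]^G=L^G[f]$.

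(c) If $a=\infty$, apply (b). Otherwise put $S=1/(T-a)$. Then $gS=1/(\varphi_g(T)-\varphi_g(a))$ has degree one in $T$, with its pole at $a$. Hence $gS\in LS+L$, and (b) applies. ∎

We shall use three consequences of (b) freely.

- $k(V)^G$ is rational over $k(\mathbb PV)^G$. By Lüroth's theorem it is therefore rational over $k$ if $\dim V\le2$.
- Adding a one-dimensional summand to $V$ replaces $k(V)^G$ by a rational extension.
- If $V$ has a complete $G$-stable flag, then $k(V)^G$ is rational over $k$.

The regular representation of a 2-group in characteristic 2 has such a flag. This proves Theorem A in characteristic 2, a case due to Kuniyoshi. **From now on $\operatorname{char}k$ does not divide $2|G|$**, as is true in all remaining cases of both theorems.

**Lemma 2.** *If $V$ is faithful and $\dim V\le|G|$, then $k(G)$ is rational over $k(V)^G$.*

*Proof.* Let $U$ be the sum of one copy of each simple constituent of $V$. It is faithful, and it is a direct summand of both $V$ and $kG$. By Lemma 1(a), both $k(V)^G$ and $k(G)$ are rational over $k(U)^G$. Compare transcendence degrees. ∎

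## 3. The main computation

**Proposition 3.** *Let $A\trianglelefteq G$ with $G/A\cong C_2\times C_2$. Let $\chi:A\to k^\times$ be a character fixed under conjugation by some $h\in G\setminus A$, and let $V=\operatorname{Ind}_A^G\chi$. Then $k(\mathbb PV)^G$ is rational over $k$.*

*Proof.* Choose $g$ so that $g,h$ generate $G/A$. Let $x_0$ span the inducing line, and put
$$x_1=hx_0,\qquad y_0=gx_0,\qquad y_1=gx_1 .$$
The group $A$ acts by scalars on each of the planes $\langle x_0,x_1\rangle$ and $\langle y_0,y_1\rangle$. With $c=\chi(h^2)$, $\alpha=\chi(g^2)$ and $\beta=\chi(h^{-1}g^{-1}hg)$, we have
$$
\begin{aligned}
h&:(x_0,x_1,y_0,y_1)\mapsto(x_1,\ cx_0,\ \beta y_1,\ \beta cy_0),\\
g&:(x_0,x_1,y_0,y_1)\mapsto(y_0,\ y_1,\ \alpha x_0,\ \alpha x_1).
\end{aligned}
$$
Put $X=x_1/x_0$ and $Y=y_1/y_0$. Then $h$ sends $(X,Y)$ to $(c/X,c/Y)$, and $g$ interchanges $X$ and $Y$. Define
$$
t=\frac{XY+c}{X+Y},\quad u=\frac{XY-c}{X+Y},\quad d=\frac{X-Y}{XY-c},\quad r=\frac{x_1^2-cx_0^2}{x_1y_1-cx_0y_0}.
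$$
These four functions generate $k(\mathbb PV)$, because
$$X+Y=\frac{2c}{t-u},\qquad X-Y=du(X+Y),\qquad r=\frac{x_0}{y_0}\cdot\frac{X^2-c}{XY-c}.$$

Let $D=1-cd^2$. The identities
$$(X^2-c)(Y^2-c)=(XY-c)^2-c(X-Y)^2=(XY+c)^2-c(X+Y)^2$$
give $u^2D=t^2-c$ and $r\cdot g(r)=D/\alpha$. The action is therefore
$$
\begin{aligned}
h&:(t,d,u,r)\mapsto(t,\ d,\ -u,\ r/\beta),\\
g&:(t,d,u,r)\mapsto(t,\ -d,\ u,\ D/(\alpha r)).
\end{aligned}
$$

The group $A$ fixes $t,d,u$ and multiplies $r$ by a character, say of order $j$. Its fixed field is $k(t,d,u,r^j)$. Since $h^2\in A$, we have $h(r^j)=(-1)^er^j$ for some $e\in\{0,1\}$. Write $j-e=2l+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put
$$w=r^ju^eD^{-l}.$$
Then $h$ fixes $t,d,w$ and negates $u$, while $u^2\in k(t,d)$. Hence
$$k(\mathbb PV)^{\langle A,h\rangle}=k(t,d,w).$$
Moreover
$$w\cdot g(w)=\alpha^{-j}(t^2-c)^eD^{\varepsilon}=f_0+f_1d^2\qquad\text{with } f_0,f_1\in k(t).$$

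The functions $p=(w+gw)/2$ and $q=(w-gw)/(2d)$ are $G$-invariant. They satisfy $w=p+dq$ and $p^2-d^2q^2=f_0+f_1d^2$. Since $q$ is transcendental over $k(t,d)$, we have $q^2+f_1\neq0$, so
$$d^2=\frac{p^2-f_0}{q^2+f_1}.$$
Thus $k(t,d,w)$ has degree at most 2 over $k(t,p,q)$. As $g$ acts nontrivially on $k(t,d,w)$, it follows that $k(\mathbb PV)^G=k(t,p,q)$. This field has transcendence degree 3, so it is rational. ∎

The invariants $t$ and $1/d$ of $(X,Y)\mapsto(c/X,c/Y)$ appear in [HHR, p. 1176]. Solving for $d^2$ in the last step is also a known device; see [HKY, §3].

## 4. Proof of Theorem A

**Lemma 4.** *Let $G$ be a noncyclic 2-group of exponent $2m\ge4$ and order at most $8m$. There are $\sigma$ of order $2m$ and $\tau$ with $\tau^2=1$ such that*
$$A=\langle\sigma^2\rangle\times\langle\tau\rangle\trianglelefteq G,\qquad G/A\cong C_2\times C_2 .$$
*If $m=2$, then $\sigma$ and $\tau$ can be chosen to commute.*

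*Proof.* Choose $\sigma$ of order $2m$, and put $H=\langle\sigma\rangle$ and $N=\langle\sigma^2\rangle$. We first find a subgroup $M\supseteq H$ of index 2 in $G$ that centralizes $N$ and is abelian if $m=2$.

If $|G|=4m$, take $M=H$. Otherwise $|G|=8m$. In any subgroup $M_1\supset H$ of index 2 in $G$, every square lies in $H$ and has order dividing $m$. So $N$ is the set of squares of $M_1$, and hence $N\trianglelefteq G$.

Suppose $m\ge4$. It suffices to show that $C_G(N)\ne H$. If equality held, then $H$ would be normal and $G/H$ would be a subgroup of order 4 of $\operatorname{Aut}H=(\mathbb Z/2m)^\times$ acting faithfully on $N$. But a subgroup of order 4 meets the cyclic subgroup $\langle5\rangle$ of index 2 nontrivially. It therefore contains $1+m$, which acts trivially on $N$. This is a contradiction.

Suppose $m=2$. If $M_1$ is abelian, take $M=M_1$. Otherwise $M_1$ is dihedral or quaternion of order 8. It has one or three cyclic subgroups of order 4, so one of them is normal in $G$. Take that one as $H$. Its centralizer has index at most 2, so $H$ lies in an abelian subgroup $M$ of order 8.

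In all cases the squares of $M$ lie in its central subgroup $N$. So commutators in $M$ are central, and $[x,y]^2=[x^2,y]=1$. Since $4\mid m$ or $M$ is abelian,
$$(xy)^m=x^my^m[y,x]^{m(m-1)/2}=x^my^m\qquad(x,y\in M).$$
Let $A$ be the kernel of the surjection $M\to\langle\sigma^m\rangle$, $x\mapsto x^m$. It is characteristic of index 2 in $M$, and it contains every square of $G$. Hence $A\trianglelefteq G$ and $G/A\cong C_2\times C_2$.

Finally, $N$ is central of index at most 2 in $A$, so $A$ is abelian. Its exponent is $m=|N|$, so $N$ is a direct factor. ∎

The following statement contains the remaining part of Theorem A and also covers orders 4 and 8.

**Theorem A′.** *Let $G$ be a 2-group of exponent $2m$ with a cyclic subgroup of index 4. If $\operatorname{char}k\ne2$ and $\zeta=\zeta_m\in k$, then $k(G)$ is rational over $k$.*

*Proof.* Write $G'$ for the commutator subgroup.

**Step 1: the case where $G/G'$ has exponent $2m$.** Here $G$ maps onto $C_{2m}$, and any lift $\sigma$ of a generator has order $2m$. So $G=B\rtimes\langle\sigma\rangle$ with $|B|\le4$.

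Let $B$ act trivially on $\langle x_0,x_1\rangle$, and let $\sigma:x_0\mapsto x_1\mapsto\zeta x_0$. On a second plane $\langle y_0,y_1\rangle$, represent $B$ faithfully: by rotations if $B\cong C_4$, and by diagonal sign matrices otherwise. If $\sigma$ centralizes $B$, let it act trivially on this plane. If not, it inverts $C_4$ or interchanges two factors of $C_2\times C_2$, and we let it interchange $y_0$ and $y_1$. The sum of the two planes is a faithful representation of $G$.

By Lemmas 2 and 1(b), it suffices to treat $k(X,Y)^G$, where $X=x_1/x_0$ and $Y=y_1/y_0$. By Lüroth's theorem, $k(Y)^B=k(Y')$ for some $Y'$. On the $Y'$-line, $\sigma$ fixes the image of the point $Y=1$. By Lemma 1(c), the field $k(X,Y)^G=k(X,Y')^{\sigma}$ is rational over $k(X)^\sigma$, which is rational over $k$.

**Step 2: a representation for all other groups.** Now suppose that $G/G'$ has exponent dividing $m$. Then $G$ is nonabelian, so $m\geq2$ and $|G|\ge8$. Take $\sigma,\tau,A$ from Lemma 4, and put $z=\sigma^m$. Define $\chi:A\to k^\times$ by $\chi(\sigma^2)=\zeta$ and $\chi(\tau)=1$, and let $V=\operatorname{Ind}_A^G\chi$.

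The kernel of $V$ lies in $\ker\chi=\langle\tau\rangle$. So $V$ is faithful unless $\tau$ is a central involution.

In that case $M=\langle\sigma,\tau\rangle$ is abelian of index 2. For $g\notin M$, the map $x\mapsto[x,g]$ is an endomorphism of $M$ with image $G'$, and it kills $\tau$. Thus $G'$ is cyclic and contains at most one of the central involutions $\tau,\tau z$. Replacing $\tau$ by $\tau z$ before defining $\chi$ if necessary, we may assume $\tau\notin G'$. Since $\zeta_m\in k$, some character $\psi:G\to k^\times$ is nontrivial on $\tau$. Then $V\oplus\psi$ is faithful.

In either case Lemmas 2 and 1(b) reduce us to $k(\mathbb PV)^G$. If some element outside $A$ centralizes $A$, Proposition 3 finishes the proof.

**Step 3: the case $C_G(A)=A$.** Here $\sigma$ and $\tau$ do not commute, so $m\ge4$ and $i=\sqrt{-1}\in k$. The involutions of $A$ are $z,\tau,\tau z$, and only $z$ is a square in $A$. Thus $\sigma^{-1}\tau\sigma=\tau z$, and $C_G(\tau)$ has index 2. Choose $g\in C_G(\tau)\setminus A$. Then $\sigma,g$ generate $G/A$, and $g$ does not commute with $\sigma^2$.

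Use the basis $x_0$, $x_1=\sigma x_0$, $y_0=gx_0$, $y_1=gx_1$, where $x_0$ spans the inducing line. In this basis
$$\tau=\operatorname{diag}(1,-1,1,-1),\qquad\sigma^2=\operatorname{diag}(\zeta,\zeta,\zeta',\zeta'),\qquad \zeta'\neq\zeta .$$
Here we used that $\langle\sigma^2\rangle$ is normal, as shown in the proof of Lemma 4. The root of unity $\zeta'/\zeta$ has even order, say $2j$. With $X=x_1/x_0$ and $Y=y_1/y_0$, it follows that
$$k(\mathbb PV)^A=k\bigl(XY,\ X/Y,\ (y_0/x_0)^{2j}\bigr).$$

Every element of $A$ multiplies $x_0$ and $x_1$ by scalars that agree up to sign. Applying this to $\sigma^{-1}g^{-1}\sigma g$ and $g^2$ gives $\beta,\alpha\in k^\times$ with
$$
\begin{aligned}
\sigma&:(x_0,x_1,y_0,y_1)\mapsto(x_1,\ \zeta x_0,\ \beta y_1,\ \pm\beta\zeta y_0),\\
g&:(x_0,x_1,y_0,y_1)\mapsto(y_0,\ y_1,\ \alpha x_0,\ \pm\alpha x_1).
\end{aligned}
$$
The values of the signs will not matter. The field $k(\mathbb PV)^A$ is generated by
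$$T_1=\frac{XY}{\zeta},\qquad T_2=\frac XY,\qquad T_3=\Bigl(\frac{y_0y_1}{\alpha x_0x_1}\Bigr)^{j}=\frac{(y_0/x_0)^{2j}}{(\alpha T_2)^j}.$$
The element $\sigma$ multiplies $T_3$ by a constant, which is $\pm1$ because $\sigma^2\in A$. Hence
$$
\begin{aligned}
\sigma&:(T_1,T_2,T_3)\mapsto(\pm1/T_1,\ \pm1/T_2,\ \pm T_3),\\
g&:(T_1,T_2,T_3)\mapsto(\pm T_1,\ \pm1/T_2,\ \pm1/T_3).
\end{aligned}
$$

So $G/A$ acts on each of the three lines through the four-group $E=\{T\mapsto\pm T^{\pm1}\}$. We need two properties of $E$.

- Each involution of $E$ fixes a $k$-point, namely $0$, $1$ or $i$. So every line on which $G/A$ is not faithful has a fixed $k$-point.
- Conjugation by $T\mapsto iT$ and by $T\mapsto(T+1)/(T-1)$ induces two different transpositions of the three involutions. These generate $\operatorname{Aut}E$. So after Möbius changes of coordinate over $k$, the group $G/A$ acts by identical formulas on all the lines on which it is faithful.

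Renumber so that the faithful lines, if any, come first. Lemma 1(c) applies to $T_2$ over $k(T_1)$ and to $T_3$ over $k(T_1,T_2)$. Indeed, take $a=T_1$ for a faithful line, and a fixed $k$-point otherwise. Thus $k(\mathbb PV)^G$ is rational over $k(T_1)^G$, which is rational by Lüroth's theorem. ∎

## 5. Rationality in Theorem B

Let $H=\langle\sigma\rangle$ have order $n$. The action of $G$ on $G/H$ gives a transitive subgroup of $S_4$ with cyclic point stabilizer. This subgroup cannot be $S_4$, so it is $A_4$ or a 2-group.

Recall that $r$ Laurent monomials in $r$ variables, whose exponent matrix has determinant $\delta\ne0$, generate a subfield of index $|\delta|$.

### 5.1. The image is $A_4$

The kernel is $N=\langle\sigma^3\rangle$, and $\omega=\zeta_3\in k$. The centralizer of $N$ is normal and contains $H$. Since the conjugates of a 3-cycle generate $A_4$, the subgroup $N$ is central.

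Let $\chi(\sigma)=\zeta_n$ and $V=\operatorname{Ind}_H^G\chi$. Then $N$ acts faithfully on $V$ by scalars. The element $\sigma$ fixes one coset and permutes the other three cyclically, so its eigenvalues are $\zeta_n,\zeta_n,\omega\zeta_n,\omega^2\zeta_n$.

Let $U$ be the submodule generated by an eigenvector for $\omega\zeta_n$. This eigenvalue has multiplicity one, so the vector lies in a single simple summand of $V\otimes\bar k$. Thus $U$ is absolutely simple, and $(\dim U)^2\le[G:N]=12$.

Suppose $\dim U=2$. The image of $G$ in $PGL(U)$ is a noncyclic quotient of $A_4$, hence is $A_4$. So the kernel of $U$ lies in $N$ and is trivial. Lemma 2 shows that $k(G)$ is rational.

Otherwise $\dim U$ is 1 or 3, and $V$ has a one-dimensional summand $\psi$. By Frobenius reciprocity $\psi$ extends $\chi$, so $V\cong\psi\otimes\operatorname{Ind}_H^G1$. Hence $k(\mathbb PV)$ is the field of ratios of four variables $z_1,\dots,z_4$ permuted by $A_4$. It is generated by
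$$a_l=\frac{2(z_l+z_4)}{z_1+z_2+z_3+z_4}-1\qquad(l=1,2,3).$$
Each double transposition changes the signs of two of the $a_l$. The monomials $b_l=a_1a_2a_3/a_l^2$ are invariant under these changes and have exponent determinant 4. So they generate the fixed field of the four-group.

The cycle $(123)$ permutes the $b_l$, and this linear action is diagonalizable because $\omega\in k$. By Lemma 1(b), $k(\mathbb PV)^G$ is rational. Since $V$ is faithful, so is $k(G)$.

### 5.2. The image is a 2-group

We remove the odd part of $G$ by Masuda's method [Ma]; compare [KZ].

**Lemma 5.** *Let $G=C\rtimes Q$, where $C$ is cyclic of odd prime power order $q>1$ and $\zeta_q\in k$. Suppose that the image of $Q$ in $\operatorname{Aut}C$ has order $\ell$ dividing 4. Then $k(G)$ is rational over $k(Q)$.*

*Proof.* The image is cyclic. Let $\gamma$ generate it, with $\gamma^{-1}c\gamma=c^r$ for $c\in C$. Let $G$ act on variables $v_j$, $j\in\mathbb Z/\ell$, as follows: a generator of $C$ multiplies $v_j$ by $\zeta_q^{r^j}$, and $Q$ acts through $\gamma:v_j\mapsto v_{j+1}$.

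We claim that some integer polynomial $f=\sum_{j<\ell}f_jT^j$ satisfies
$$f(r)\equiv0\pmod q,\qquad\prod_{\lambda\in\mathbb C,\ \lambda^\ell=1}f(\lambda)=q .$$

- If $\ell=1$, take $f=q$.
- If $\ell=2$, then $r\equiv-1$. Take $f=\frac{1+q}2+\frac{1-q}2T$.
- If $\ell=4$, then $r^2\equiv-1$. The kernel of $\mathbb Z[i]\to\mathbb Z/q$, $i\mapsto r$, has a generator $a+bi$ with $a^2+b^2=q$. After multiplication by a unit, $a$ is odd and $b$ is even. Take
$$f=\tfrac{1+a}2+\tfrac b2T+\tfrac{1-a}2T^2-\tfrac b2T^3 .$$
Then $f(\pm1)=1$ and $f(\pm i)=a\pm bi$, as required.

The monomial $\prod v_j^{f_j}$ is $C$-invariant. Its translates $w_0,\dots,w_{\ell-1}$ under $\gamma$ have a circulant exponent matrix of determinant $q$. Hence they generate $k(v_0,\dots,v_{\ell-1})^C$.

Let $W$ be the sum of $\langle v_0,\dots,v_{\ell-1}\rangle$ and the regular representation of $Q$. It is faithful, and $\dim W\le2|Q|\le|G|$. By Lemma 2, $k(G)$ is rational over
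$$k(W)^G=k(w_0,\dots,w_{\ell-1},\ x_g:g\in Q)^Q .$$
As $Q$ permutes the $w_j$, this field is rational over $k(Q)$ by Lemma 1(a). ∎

Return to Theorem B. The odd part $C$ of $H$ lies in the kernel of the action on $G/H$. That kernel is cyclic and normal, so $C$ is normal. Thus $G=C\rtimes P$, where $P$ is a Sylow 2-subgroup containing the 2-part of $H$.

Since $H$ centralizes $C$, the group $G$ acts on $C$ through a group of order dividing 4. Applying Lemma 5 to the Sylow subgroups of $C$ in turn shows that
$$k(G)\ \text{is rational over}\ k(P).$$

Let $s$ be the 2-part of $n$. Then $|P|=4s$, the group $P$ has a cyclic subgroup of index 4, and $\zeta_s\in k$. There are three possibilities.

**(i) $P$ is noncyclic, or $P\cong C_4$.** In the first case $\exp P$ divides $2s$. In the second, the only root of unity needed is $-1$. So Theorem A′ shows that $k(P)$ is rational.

**(ii) $P$ is cyclic and $s\ge4$.** Here $i\in k$. Let a generator of $P$ act on the algebra $K=k[\xi]/(\xi^4-\zeta_s)$ by multiplication by $\xi$. This action is faithful. On the space $\mathbb P^3$ of lines in $K$, it induces a group of order 4.

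Let $\gamma$ be the automorphism $\xi\mapsto i\xi$ of $K$. The rational map
$$\mathbb P^3\dashrightarrow\mathbb P^3,\qquad[x]\mapsto[\gamma(x)/x]$$
is defined over $k$. It is constant on $P$-orbits, since $\gamma(\xi)/\xi=i$ is a scalar.

Over $\bar k$, the algebra becomes $\bar k^4$ and $\gamma$ becomes a cyclic shift. The map is then an endomorphism of the torus $\mathbb G_m^4/\mathbb G_m$ with kernel $\{[1:\lambda:\lambda^2:\lambda^3]:\lambda^4=1\}$. It is therefore dominant of degree 4, and it identifies $\mathbb P^3/P$ birationally with $\mathbb P^3$. Lemma 2, applied to the dual of $K$, shows that $k(P)$ is rational.

**(iii) $P\cong C_8$.** Then $n=2m$ with $m$ odd, and $G\cong C_m\rtimes C_8$. The involution of $P$ is central, because $P$ acts on $C$ through a group of order dividing 4. So this is exactly the exceptional case of Theorem B.

If one of $-1,2,-2$ is a square in $k$, then $k(\zeta_8)=k(\sqrt{-1},\sqrt2)$ has degree at most 2 over $k$. Multiplication by $\zeta_8$ makes it a faithful $P$-module of dimension at most 2. So $k(P)$ is rational by Lemma 2.

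This proves every rationality assertion of Theorem B.

## 6. Non-rationality in the exceptional case

The obstruction is the one behind Wang's counterexample to Grunwald's theorem, which Saltman [S1] related to Noether's problem. For its Brauer group interpretation, see also [LS, §7.5]. We use the following standard fact [S2, Proposition 1.8].

> If $F/k$ is a finitely generated, purely transcendental extension in characteristic zero, then every class in $\operatorname{Br}F$ that is unramified at all discrete valuations of $F$ trivial on $k$ comes from $\operatorname{Br}k$.

Let $G=C\rtimes\langle\rho\rangle$ with $\rho$ of order 8, and suppose that none of $-1,2,-2$ is a square in $k$. Then $\operatorname{char}k=0$, since one of the three is a square in each $\mathbb F_p$.

Put $L=k(x_g:g\in G)$ and $F=L^G$. The extension $L^C/F$ is cyclic of degree 8. Let $F(\sqrt a)$ be its quadratic subfield, and consider the quaternion class $(a,2)\in\operatorname{Br}F$.

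This class is unramified. At a discrete valuation $v$ trivial on $k$, with residue field $\kappa$, its residue is $2^{v(a)}\in\kappa^\times/\kappa^{\times2}$. If $v(a)$ is odd, then $v$ ramifies in $F(\sqrt a)$. The inertia group in $L^C/F$ is then not contained in $\langle\rho^2\rangle$, so it is the whole group. A totally and tamely ramified Galois extension of degree 8 forces $\zeta_8\in\kappa$. Thus 2 is a square in $\kappa$, and the residue vanishes.

Suppose that $F$ is rational. Then $(a,2)$ comes from $\operatorname{Br}k$. It is split by $L$, and $\operatorname{Br}k\to\operatorname{Br}L$ is injective because $L/k$ is purely transcendental. Hence $(a,2)=0$, that is,
$$f\cdot\rho(f)=2\qquad\text{for some }f\in F(\sqrt a)\subset L .$$

Factor $f$ into primes of the polynomial ring $k[x_g:g\in G]$. The equation shows that its exponents sum to zero along each $\rho$-orbit of primes. So the divisor of $f$ has the form $(\rho-1)\operatorname{div}\theta$ with $\theta\in L^\times$. Therefore $f=\lambda\,\rho(\theta)/\theta$ for some $\lambda\in k^\times$. Multiplying the eight conjugates gives
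$$16=\prod_{j=0}^7\rho^j(f)=\lambda^8 .$$
Thus $\lambda^2=\pm2$ or $(\lambda^2/2)^2=-1$, a contradiction. This completes the proof of Theorem B. ∎

## 7. Two remarks

**A common extension.** Suppose that $G$ has a cyclic subgroup of index 4 whose coset action does not have image $A_4$. The reduction in §5.2 uses only roots of unity of odd order. Together with Theorem A′, it shows that $k(G)$ is rational whenever $\operatorname{char}k\ne2$ and $\zeta_{\exp(G)/2}\in k$.

**Two of the original cases.** In the arXiv version of [KMZ], Cases 6 and 12 of §3 use a vector $X$ with $\sigma^2X=\zeta_{2^{n-3}}X$ and $\tau^2X=X$, in the notation of that paper. The groups concerned satisfy $\tau^4=\sigma^{2^{n-3}}$, which forces $X=-X$ and so $X=0$. Those two cases therefore need repair as written. The proof above covers both groups.
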